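# Critical crossing probabilities in three dimensions are bounded away from 0 and 1 if the two-point function obeys a power law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study critical bond percolation on $\mathbb Z^3$, assuming that the probability that two sites at distance $r$ are connected is of order $r^{-1-\eta}$ for some $\eta<1$. We show that the conclusion of the Russo–Seymour–Welsh Theorem then holds: a box of given shape is crossed with probability bounded away from $0$ and from $1$, whatever its size. We also determine the one-arm and annulus-crossing probabilities up to constant factors. The proof works in four dimensions if $\eta<0$.

In the plane, crossings can be joined because they meet. Here we join clusters by a martingale argument instead, and use this to show that a long open path is likely to belong to a cluster of the largest order of volume found at its scale.

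## 1. Introduction and results

Much of the theory of critical percolation in the plane rests on one fact, due to Russo [20] and to Seymour and Welsh [21]: a rectangle of fixed shape is crossed with probability bounded away from $0$ and $1$. A weak form of this statement is a main step in the proof by Bollobás and Riordan [6] that random Voronoi percolation has critical probability $1/2$. Tassion [22] later proved the full form for that model, and Cardy's formula for it is the subject of a recent preprint [19].

Bollobás and Riordan list the properties of the model that their argument needs. The first is that a horizontal and a vertical crossing must meet. In three dimensions they need not, and whether the conclusion survives is a long-standing open problem. We shall show that it does, provided that the two-point function behaves as it is expected to.

Let $d\ge3$, and let each edge of $\mathbb Z^d$ be open with the critical probability $p=p_c$, independently of the others. We write $C_x$ for the open cluster of $x$, and $\tau(x,y)=\mathbb P(x\leftrightarrow y)$. Distances are measured in the supremum norm. The ball of radius $r$ about $x$ is $B(x,r)$, and we put $B_r=B(0,r)$ and $\partial B_r=\{x:\|x\|=r\}$. Our hypothesis is that
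$$\tau(x,y)\asymp\|x-y\|^{-2a}\quad\text{for all }x\ne y,\qquad\text{where }0<a<1. \tag{H}$$
Here $\asymp$ means that the ratio of the two sides lies between positive constants.

In the usual notation $2a=d-2+\eta$. For $d=3$, Hammersley's inequality [13] shows that any such power law has $a\le1$, so the restriction $a<1$ removes only the endpoint $\eta=1$. The predicted values are $\eta\approx-0.05$ for $d=3$ and $\eta\approx-0.09$ for $d=4$ (see [12]). Thus (H) is expected to hold in both dimensions. It has not been proved in either, and **our theorems are conditional on it**.

Given a box $R=[0,n_1]\times\dots\times[0,n_d]$ with positive integer sides, let $H(R)$ be the event that an open path inside $R$ joins the faces $x_1=0$ and $x_1=n_1$.

Rather little is known about $H(R)$ in three dimensions. A sufficiently flat box is crossed the short way with probability bounded below (Kesten [16]). For the long way there are lower bounds that decay polynomially (Cerf [9], van den Berg and Don [5]). Box-crossing estimates are known on slabs of fixed thickness [4, 18], where paths that cross in projection can be joined by a local change. The recent proof that there is no infinite critical cluster, along the lines proposed by Kozma and Nitzan [17] (see [10]), does not give such estimates.

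The bound away from $1$ has a particular significance. Borgs, Chayes, Kesten and Spencer [7] took it as a postulate, and showed that it leads to the hyperscaling relations. It is also false in high dimensions. Aizenman [1] showed that if $d>6$ and the two-point function obeys a power law with $\eta=0$, then the probability that some cluster meets two opposite faces of a large cube tends to $1$. Our main result is the low-dimensional counterpart of his theorem.

**Theorem 1.** *Let $d\ge3$, and suppose that* (H) *holds. For every $\rho\ge1$ there is a $c(\rho)>0$ such that*
$$c(\rho)\le\mathbb P(H(R))\le1-c(\rho)$$
*for every box $R$ whose side lengths are within a factor $\rho$ of one another.*

Let $\pi(r)=\mathbb P(0\leftrightarrow\partial B_r)$ be the one-arm probability; non-integer radii are rounded down.

**Theorem 2.** *Let $d\ge3$, and suppose that* (H) *holds. Then, for integers $1\le r\le n$,*
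$$\pi(n)\asymp n^{-a}\qquad\text{and}\qquad\mathbb P(B_r\leftrightarrow\partial B_n)\asymp(r/n)^a .$$

The difficulty is that the two-point function weights clusters by their volume, while a crossing may be very thin. On the face of it, (H) allows a box to contain many long paths whose clusters are too small to affect $\tau$. It also allows the large clusters in a box to be held together by paths that wander far outside it.

We rule out both possibilities by induction on the scale. Call a cluster *heavy at scale $\ell$* if it has about $\ell^{d-a}$ vertices in the region under consideration. We show that a cluster that is heavy at scale $\ell$ is heavy at scale $\Lambda\ell$ with probability at least about $\Lambda^{-a}$, whatever its shape. A path that is $\Lambda$ times as long has $\Lambda$ times as many chances. As $a<1$, the gain outweighs the loss.

The paper is organized as follows. Section 2 lists the results that we quote. Section 3 contains the basic estimate, which comes from computing a covariance along a depth-first search. In Section 4 we use it to bound the volume of a critical cluster. The corresponding bound for long-range percolation was proved by Hutchcroft [15], by a renormalization argument that relies on the long edges. The gluing lemma is in Section 5 and the induction is in Section 6. Theorems 1 and 2 follow in Section 7.

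## 2. External ingredients

From now on we assume (H), and we set
$$u=\frac a{d-a}<\frac12 .$$
Thus $s^{-u}=\ell^{-a}$ when $s=\ell^{d-a}$. Unless we say otherwise, the constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$, $a$ and the constants in (H).

A *subgraph* is an induced subgraph of $\mathbb Z^d$. We write $\mathbb P_G$, $\mathbb E_G$ and $\tau_G$ for percolation with parameter $p$ on a subgraph $G$. For a function $w$ on vertices, $w(D)=\sum_{x\in D}w(x)$.

We use Harris' Lemma, the van den Berg–Kesten (BK) inequality and the uniqueness of the infinite cluster [3, 8]. By uniqueness and Harris' Lemma, $\tau(x,y)\ge\mathbb P(|C_0|=\infty)^2$. So (H) implies that all clusters are finite almost surely. It also gives
$$\sum_{y\in B(x,r)}\tau(x,y)\asymp r^{d-2a}\qquad(r\ge1). \tag{1}$$

The first lemma is a standard consequence of the BK inequality.

**Lemma 3.** *In any subgraph $G$, the probability that $x_1\leftrightarrow x_2$ and $x_3\leftrightarrow x_4$ is at most*
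$$\tau_G(x_1,x_2)\tau_G(x_3,x_4)+\tau_G(x_1,x_3)\tau_G(x_2,x_4)+\tau_G(x_1,x_4)\tau_G(x_2,x_3).$$
*Hence, for any vertex $v$ and any $w\ge0$,*
$$\mathbb E_G\big[w(C_v)^3\big]\le3\,\mathbb E_G[w(C_v)]\sum_{x,y}w(x)w(y)\tau(x,y). \tag{2}$$

*Proof.* If the two pairs lie in different clusters, the two connections occur disjointly. Otherwise, take a spanning tree of the common cluster, and pair the four vertices so that the total length of the two connecting paths is minimal. These paths share no edge. Now apply the BK inequality. For (2), expand the cube. ∎

We shall also need a theorem of Gladkov [11].

**Theorem 4.** *For independent bond percolation on a finite graph, with arbitrary edge probabilities, any three vertices satisfy*
$$\mathbb P(x\leftrightarrow y\leftrightarrow z)^2\le8\,\mathbb P(x\leftrightarrow y)\,\mathbb P(y\leftrightarrow z)\,\mathbb P(z\leftrightarrow x).$$

A *field* is a non-negative function $h$ on the vertices. To *mark according to $h$* is to mark each vertex $x$ with probability $1-e^{-h(x)}$, independently of everything else. This is the ghost field of Aizenman and Barsky [2]. A set is *marked* if it contains a marked vertex. We put
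$$M(s)=\mathbb E\big[1-e^{-|C_0|/s}\big].$$
If $h\le1/s$, then in any subgraph the cluster of a given vertex is marked with probability at most $M(s)$.

**Lemma 5.** *Mark a subgraph $G$ according to some field. Let $A$ be a finite set of vertices, $C$ the union of their clusters, and $x$ a vertex. Put $\beta=\mathbb P_G(C\text{ is marked})$ and $\Delta=\mathbb P_G(x\in C)$, and let $\theta\ge\mathbb P_G(C_x\text{ is marked})$. Then*
$$\mathbb P_G(x\in C,\ C_x\text{ is marked})^2\le8\beta(\Delta+\beta\theta)(\theta+\beta\Delta).$$
*If $A$ is a single vertex, the last factor may be replaced by $\theta$.*

*Proof.* By taking limits we may assume that $G$ is finite. Contract $A$ to one vertex, and represent the marks by edges to a new vertex $\mathfrak g$. In this graph, $A$ is joined to $\mathfrak g$ with probability $\beta$. A path from $x$ to $A$ either avoids $\mathfrak g$ or passes through it, so by the BK inequality such a path exists with probability at most $\Delta+\beta\theta$. Similarly, $x$ is joined to $\mathfrak g$ with probability at most $\theta+\beta\Delta$, and at most $\theta$ if nothing was contracted. Apply Theorem 4. ∎

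Finally, we use Burkholder's inequality. For each integer $k\ge1$, a martingale $\xi$ with $\xi_0=0$ satisfies
$$\sup_t\mathbb E\,\xi_t^{2k}\le b_k\,\mathbb E\Big(\sum_t(\xi_{t+1}-\xi_t)^2\Big)^k,$$
where $b_k$ depends only on $k$.

## 3. Exploring a cluster

Throughout this section we fix a subgraph $G$, which we drop from the notation, a finite non-empty set $A$ of vertices, and a further set $X$ of vertices. Let $C$ be the union of the clusters of the vertices of $A$, and let $Y=|C\cap X|$.

### 3.1 Depth-first search

Start with $U_0=A$, listed in some order. At step $t\ge0$, take the last vertex in the list $U_t$ that has an untested edge leading out of $U_t$. Test the first such edge $e_t$, in some fixed order, and let $v_t$ be its endpoint outside $U_t$. Write $\omega_t=1$ if $e_t$ is open and $\omega_t=0$ otherwise. If $\omega_t=1$, append $v_t$ to the list. The search ends when no edge can be tested, and then $U_t=C$.

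Let $\mathcal F_t$ be generated by the first $t$ tests. Marks are never revealed.

Let $\omega^+$ and $\omega^-$ be the configuration with $e_t$ made open and closed respectively. If $f$ is a bounded function of the edges and marks, then the martingale $\mathbb E[f\mid\mathcal F_t]$ has increments $(\omega_t-p)\,\partial_tf$, where
$$\partial_tf=\mathbb E\big[f(\omega^+)-f(\omega^-)\mid\mathcal F_t\big].$$
Fluctuation estimates for explored clusters go back to Aizenman, Kesten and Newman [3]; see also [14].

Write $K_t$ for the value of $C$ in $\omega^-$. Write $D_t$ for the set of vertices that are added to $C$ on passing to $\omega^+$. We call $D_t$ the *branch* at step $t$. Two facts follow at once from independence.

**(a)** Given $\mathcal F_t$ and $K_t$, the branch is empty if $v_t\in K_t$. Otherwise it is the cluster of $v_t$ in percolation on $G-K_t$.

**(b)** Given $\mathcal F_t$ and $D_t\ne\emptyset$, the set $K_t$ is the set reached from $U_t$ in percolation on the untested edges of $G-D_t$.

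For $s\ge1$, put
$$\kappa_t(s)=\mathbb E\big[1-e^{-|D_t\cap X|/s}\mid\mathcal F_t\big].$$

### 3.2 There are few large branches

Fix $s\ge1$, and mark according to the field $\mathbf 1_X/s$. Then $\kappa_t(s)$ is the conditional probability that $D_t$ is marked. The *pieces* at time $t$ are the components of the open graph on $C\setminus U_t$. Let $N_t$ be the number of marked vertices in $U_t$ plus the number of marked pieces. The next lemma is a relative of the trifurcation count of Burton and Keane [8].

**Lemma 6.** *If $\sigma\le T$ are stopping times no later than the end of the search, then*
$$\mathbb E\Big[\sum_{\sigma\le t<T}\kappa_t(s)^2\ \Big|\ \mathcal F_\sigma\Big]\lesssim\mathbb E[N_T\mid\mathcal F_\sigma].$$

*Proof.* Step $t$ changes the pieces only if $e_t$ is open. In that case the piece containing $v_t$ is replaced by at most $2d-1$ pieces, each joined to $v_t$ by an open edge. So $N_t$ is non-decreasing. Let $N'_t$ be $N_t$ plus the number of marked vertices in $U_t$. This is non-decreasing too, and $N'_t\le2N_t$.

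We divide the time from $\sigma$ to $T$ into rounds. Consider a round starting at a stopping time $j$. For $t\ge j$, let $\Phi_t$ be the number of marked vertices in $U_t\setminus U_j$, plus the number of marked pieces joined to $U_t\setminus U_j$ by an open edge. Then $\Phi_j=0$ and $\Phi_t\le N_t$. Moreover,
$$0\le\Phi_{t+1}-\Phi_t\le2d,\qquad \mathbf 1\{D_t\text{ is marked}\}\le\Phi_{t+1}(\omega^+)-\Phi_{t+1}(\omega^-)\le2d. \tag{3}$$
Indeed, only the open component of $v_t$ in $G-U_t$ is affected. If it is marked, it contributes between $1$ and $2d$ to $\Phi_{t+1}(\omega^+)$. It contributes at most $1$ to $\Phi_t$ and to $\Phi_{t+1}(\omega^-)$, and nothing to the latter if it equals $D_t$.

Next, $\Phi_t$ equals $N_t-N_j$ plus the number of marked time-$j$ pieces that have been entered by time $t$. Once a depth-first search enters a time-$j$ piece, it exhausts that piece before entering another. So all but at most one of these pieces have their marks in $U_t\setminus U_j$, and
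$$\Phi_t\le1+N'_t-N'_j. \tag{4}$$

Let $Z_t=\mathbb E[\Phi_t\mid\mathcal F_t]$. End the round at the first time $j'$ at which $Z_{j'}\ge2$ or $j'=T$. By (3), $Z_t$ is a non-negative submartingale with $Z_{t+1}\le Z_t+4d$. Also by (3), the two possible values of $Z_{t+1}$ given $\mathcal F_t$ differ by at least $\kappa_t(s)$. Hence
$$\mathbb E[Z_{t+1}^2\mid\mathcal F_t]\ge Z_t^2+p(1-p)\kappa_t(s)^2,$$
and so
$$p(1-p)\,\mathbb E\Big[\sum_{j\le t<j'}\kappa_t(s)^2\ \Big|\ \mathcal F_j\Big]\le\mathbb E[Z_{j'}^2\mid\mathcal F_j]\le(4d+2)\,\mathbb E[Z_{j'}\mid\mathcal F_j].$$
If $Z_{j'}\ge2$, then (4) gives
$$Z_{j'}\le2(Z_{j'}-1)\le2\,\mathbb E[N'_{j'}-N'_j\mid\mathcal F_{j'}].$$
Otherwise this is the last round, and $Z_{j'}\le\mathbb E[N_T\mid\mathcal F_T]$. Summing over the rounds, the increments of $N'$ telescope, and the lemma follows. ∎

Now fix a real number $m\ge1$ and $0<\varepsilon\le1/2$. Put
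$$\mu=\mathbb E\big[1-e^{-Y/m}\big],\qquad y_t=\mathbb E\big[e^{-Y/m}\mid\mathcal F_t\big].$$
Let $T_0$ be the first time at which $y_t\le\varepsilon$ or the search ends. Since $\mathbb E[1-y_{T_0}]=\mu$, we have
$$\mathbb P(y_{T_0}\le\varepsilon)\le2\mu. \tag{5}$$

**Lemma 7.** *Let $1\le s\le m$. There is a number $V\lesssim\varepsilon^{-2}m/s$ such that, for every integer $k\ge1$,*
$$\mathbb E\Big(\sum_{t<T_0}\kappa_t(s)^2\Big)^k\le k!\,V^k\mu .$$

*Proof.* We may assume that $T_0>0$. Finding a closed edge cannot decrease $y_t$. Finding an open edge multiplies $y_t$ by at least $(1-p)^{2d-1}/e$, as one sees by closing the other edges at $v_t$. So $y=y_{T_0}$ satisfies $y\gtrsim\varepsilon$.

Condition on $\mathcal F_{T_0}$. We have $|U_{T_0}\cap X|\le m\log(1/y)$, so the expected number of marks in $U_{T_0}$ is at most $(m/s)\log(1/y)$.

With probability at least $y/2$ we have $Y\le m\log(2/y)$. Hence, with probability at least $y/4$, the set $C$ has fewer than $n=\lceil2(m/s)\log(2/y)\rceil$ marks. Consider the event that there are $n$ edge-disjoint open paths from $U_{T_0}$ to distinct marked vertices outside it. This event has probability at most $1-y/4$. If there are $in$ marked pieces, it occurs $i$ times disjointly. By the BK inequality, the expected number of marked pieces is therefore at most $4n/y$. Altogether,
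$$\mathbb E[N_{T_0}\mid\mathcal F_{T_0}]\lesssim\varepsilon^{-2}m/s .$$

If $y>\varepsilon$, then the search has ended and $Y<m\log(1/\varepsilon)$. In this case the left-hand side is at most
$$Y/s\lesssim\varepsilon^{-2}(m/s)\big(1-e^{-Y/m}\big).$$
Together with (5), this gives $\mathbb E\,N_{T_0}\lesssim\varepsilon^{-2}(m/s)\mu$.

By Lemma 6, we may thus choose $V\lesssim\varepsilon^{-2}m/s$ with two properties. The whole sum has mean at most $V\mu$, and its terms from any time $t$ onwards have conditional mean at most $V$ given $\mathcal F_t$. Bound the $k$th power by $k!$ times the sum over $t_1\le\dots\le t_k$, and sum out $t_k,\dots,t_2$ in turn. ∎

### 3.3 Predicting the next branch

Suppose that $\psi$ is a number such that
$$M(s)\le\psi\,(m/s)^u\qquad\text{for }1\le s\le m. \tag{6}$$
For $0\le i\le I=\lfloor\log_2m\rfloor$, put
$$s_i=2^{-i}m,\qquad\psi_i=2^{ui}\psi,\qquad\kappa_{t,i}=\kappa_t(s_i),\qquad\lambda_{t,i}=40\,\psi_i\kappa_{t,i}.$$
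Note that $\kappa_{t,i}\le\kappa_{t,i+1}\le2\kappa_{t,i}$. For $x\in X$, let
$$\Delta_t(x)=\mathbb P(x\in D_t\mid\mathcal F_t),\qquad w_t(x)=\mathbb E\big[\mathbf 1\{x\in D_t\}\,e^{-|D_t\cap X|/m}\mid\mathcal F_t\big].$$
We sort the vertices of $X$ by how likely they are to be in the branch:
$$X_{t,0}=\{x\in X:\Delta_t(x)\le\lambda_{t,0}\},\qquad X_{t,i}=\{x\in X:\lambda_{t,i-1}<\Delta_t(x)\le\lambda_{t,i}\}\quad(i\ge1).$$

We shall use Lemma 5 in the following form. Take any marking for which $C_x$ is marked with probability at most $\theta$, and let $\kappa=\mathbb P(D_t\text{ is marked}\mid\mathcal F_t)$. Apply the lemma given $K_t$, using (a), and average over $K_t$ by the Cauchy–Schwarz inequality. This yields
$$\mathbb P(x\in D_t,\ D_t\text{ is marked}\mid\mathcal F_t)^2\le8\theta\kappa\,\big(\Delta_t(x)+\theta\kappa\big). \tag{7}$$

**Lemma 8.** *The sets $X_{t,0},\dots,X_{t,I}$ partition $X$. Also, $w_t(X)\le m\kappa_{t,0}$, and $w_t(X_{t,i})\le4s_i\kappa_{t,i}$ for every $i$.*

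*Proof.* Since $s_I<2$ and $1-e^{-1/2}>1/3$, we have $\Delta_t(x)\le3\kappa_{t,I}$ and $\psi_I\ge M(s_I)>1/3$. So $\Delta_t(x)\le\lambda_{t,I}$, which proves the first assertion. The second follows from the inequality $ze^{-z}\le1-e^{-z}$, and it covers the case $i=0$ of the third.

Let $i\ge1$ and $x\in X_{t,i}$. Apply (7) with the field $\mathbf 1_X/s_{i-1}$ and $\theta=\psi_{i-1}$. As $\theta\kappa<\Delta_t(x)/40$, the probability in (7) is at most $\Delta_t(x)/2$. Therefore
$$w_t(x)\le\Delta_t(x)\le2\,\mathbb E\big[\mathbf 1\{x\in D_t\}\,e^{-|D_t\cap X|/s_{i-1}}\mid\mathcal F_t\big].$$
Summing over $x$ gives $w_t(X_{t,i})\le2s_{i-1}\kappa_{t,i-1}\le4s_i\kappa_{t,i}$. ∎

### 3.4 The basic estimate

Take an arbitrary field, and call its marks *blue*; a set is blue if it contains a blue vertex. Let $\beta$ be the probability that $C$ is blue, and suppose that
$$\mathbb P(C_x\text{ is blue})\le\theta\qquad\text{for all }x\in X.$$
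Put
$$z_t=\mathbb P(C\text{ is blue}\mid\mathcal F_t),\qquad\kappa^*_t=\mathbb P(D_t\text{ is blue}\mid\mathcal F_t),\qquad\Gamma_t(x)=\mathbb P(x\in D_t,\ D_t\text{ is blue}\mid\mathcal F_t).$$
Let $T$ be the minimum of $T_0$ and the first time at which $z_t\ge1-\varepsilon$. Then $\mathbb P(T<T_0)\le2\beta$. For $x\in X$, define
$$f_x=\mathbf 1\{x\in C\}\,e^{-Y/m},\qquad g_x=\mathbf 1\{x\notin C,\ C_x\text{ is blue}\}.$$
The product $f_xg_x$ vanishes identically, so we know the covariance of these two variables. The next lemma compares this with the covariance accumulated during the search.

**Lemma 9.** *Assume* (6). *Then*
$$\sum_{x\in X}\mathbb Ef_x\ \mathbb Eg_x\le\theta m\big(2\sqrt\varepsilon\,\mu+\mathbb P(T<T_0)\big)+\sum_{i=0}^IJ_i, \tag{8}$$
*where*
$$J_i=\mathbb E\sum_{t<T}\ \sum_{x\in X_{t,i}}w_t(x)\Gamma_t(x).$$
*Furthermore, let $k\ge1$ be an integer, $\iota=1/(2k)$ and $\nu=1/4-u/2>0$. Then, with a constant depending also on $k$,*
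$$J_i\lesssim\varepsilon^{-2}\,2^{-\nu i}\,m\Big(\sqrt{\theta\psi}\ \beta^{(1-\iota)/2}\mu^{(1+\iota)/2}+\theta\,\beta^{1-\iota}\mu^{\iota}\Big). \tag{9}$$

*Proof.* Opening $e_t$ can increase $f_x$ only if $x\in D_t$, so $\partial_tf_x\le w_t(x)$. It changes $g_x$ only if $x\in D_t$ and $D_t$ is blue, so $\partial_tg_x=-\Gamma_t(x)$. By orthogonality of martingale increments,
$$\mathbb Ef_x\ \mathbb Eg_x\le\mathbb E\Big[\mathbb E[f_x\mid\mathcal F_T]\ \mathbb E[g_x\mid\mathcal F_T]\Big]+\mathbb E\sum_{t<T}w_t(x)\Gamma_t(x).$$

If the search has ended at time $T$, the product of conditional expectations is zero. In any case $\mathbb E[g_x\mid\mathcal F_T]\le\theta$, since a cluster disjoint from $C$ uses no tested edge. Summing over $x$, the first term on the right contributes at most
$$\theta\,\mathbb E\big[Ye^{-Y/m};\ T<T_0\text{ or }y_{T_0}\le\varepsilon\big].$$
Now $Ye^{-Y/m}\le me^{-Y/(2m)}\le m$. By Jensen's inequality, the middle expression has conditional mean at most $m\sqrt{y_{T_0}}$ given $\mathcal F_{T_0}$. With (5), this proves (8).

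By (7) and Lemma 8,
$$\sum_{x\in X_{t,i}}w_t(x)\Gamma_t(x)\lesssim s_i\kappa_{t,i}\Big(\sqrt{\theta\kappa^*_t\,\psi_i\kappa_{t,i}}+\theta\kappa^*_t\Big).$$
Set $P_i=\mathbb E\sum_{t<T}\kappa^*_t\kappa_{t,i}$ and $P'_i=\mathbb E\sum_{t<T}\kappa_{t,i}^2$. The Cauchy–Schwarz inequality gives
$$J_i\lesssim s_i\Big(\sqrt{\theta\psi_i\,P_iP'_i}+\theta P_i\Big). \tag{10}$$
Lemma 7 shows that $P'_i\lesssim\varepsilon^{-2}2^i\mu$.

To bound $P_i$, let $E$ be the event that $C$ is blue. Then $\partial_t\mathbf 1_E$ is the conditional probability that $D_t$ is blue and $K_t$ is not. By (b), this is at least $\kappa^*_t(1-z_t)$, which is at least $\varepsilon\kappa^*_t$ for $t<T$. Put
$$\xi=\sum_{t<T}\kappa_{t,i}\,(\omega_t-p).$$
By orthogonality of increments and Hölder's inequality,
$$\varepsilon\,p(1-p)P_i\le\mathbb E[\xi\mathbf 1_E]\le\beta^{1-\iota}\big(\mathbb E\,\xi^{2k}\big)^{\iota}.$$
Burkholder's inequality and Lemma 7 now give $P_i\lesssim\varepsilon^{-2}2^{i/2}\beta^{1-\iota}\mu^{\iota}$. Substituting into (10), we obtain (9). ∎

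## 4. The volume of a critical cluster

We first show that (6) holds with $\psi\lesssim m^{-u}$.

**Theorem 10.** *We have $M(m)\lesssim m^{-u}$ for all $m\ge1$. In particular, $\mathbb P(|C_0|\ge m)\lesssim m^{-u}$.*

*Proof.* Let $Q(m)=m^uM(m)$, and call $m$ a *record* if $Q(s)\le Q(m)$ for $1\le s\le m$. We claim that there is a $c>0$ such that, at every record with $Q(m)$ sufficiently large,
$$-\frac{\mathrm d\log M(m)}{\mathrm d\log m}\lesssim Q(m)^{-c}. \tag{11}$$

Let us see first why this suffices. Suppose that $Q$ is unbounded, and let $m_0$ be the first point at which it reaches a large constant. At any record $m\ge m_0$, (11) shows that $\mathrm d\log Q/\mathrm d\log m\ge u/2$. So every $m\ge m_0$ is a record, and $Q(m)\ge(m/m_0)^{u/2}$. The right-hand side of (11) is then integrable with respect to $\log m$. Thus $M(m)$ has a positive limit, which is impossible, as all clusters are finite.

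To prove (11), let $m$ be a record with $Q=Q(m)$ large. Since $Q\le m^u$, the number $m$ is large, and so $\mu=M(m)$ is small. Apply Section 3 with $G=\mathbb Z^d$, $X=\mathbb Z^d$, $A=\{0\}$ and the constant blue field $1/m$. We have $\beta=\mu$, and we may take $\theta=\psi=\mu$. Also $z_t=1-y_t$, so $T=T_0$. Put
$$F=\sum_x\mathbb Ef_x=\mathbb E\big[|C_0|e^{-|C_0|/m}\big].$$
The left-hand side of (11) equals $F/(m\mu)$.

By Lemma 5,
$$\mathbb Eg_x\ge\mu-\sqrt8\,\mu\sqrt{\tau(0,x)+\mu^2}.$$
This is at least $\mu/2$ outside a ball of fixed radius. So the left-hand side of (8) is at least $\mu(F/2-O(1))$.

Let $j\ge0$ be an integer. By (9) with $k=1$,
$$\sum_{i>j}J_i\lesssim\varepsilon^{-2}2^{-\nu j}m\mu^2 .$$

For the remaining terms we use (H). Let $w'$ be the restriction of $w_t$ to the union of the sets $X_{t,i}$ with $i\le j$, and write $\kappa=\kappa_{t,0}=\kappa^*_t$. The total of $w'$ is at most $m\kappa$, and on its support $w'\le\Delta_t\lesssim4^j\mu\kappa$. Let $r=(m/\mu)^{1/d}$. Splitting the sum at distance $r$ from $x$ and using (1), we get
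$$\sum_yw'(y)\tau(x,y)\lesssim4^j\mu\kappa\,r^{d-2a}+m\kappa\,r^{-2a}\lesssim4^jm\kappa\,r^{-2a}.$$
By (a) and (2), it follows that
$$\mathbb E\big[w'(D_t)^3\mid\mathcal F_t\big]\le3\sum_xw'(x)\Delta_t(x)\sum_{x,y}w'(x)w'(y)\tau(x,y)\lesssim16^j\mu\,m^3\kappa^4r^{-2a}.$$
Hölder's inequality then gives
$$\sum_xw'(x)\Gamma_t(x)\le\kappa^{2/3}\,\mathbb E\big[w'(D_t)^3\mid\mathcal F_t\big]^{1/3}\lesssim4^jm\mu\,\kappa^2(\mu r^a)^{-2/3}.$$
Here $\mu r^a=Q^{(d-a)/d}\ge Q^{1/2}$. Summing over $t$ by Lemma 7, we obtain
$$\sum_{i\le j}J_i\lesssim\varepsilon^{-2}4^jQ^{-1/3}m\mu^2 .$$

Since $1/(m\mu)\le1/Q$, inequality (8) now reads
$$\frac F{m\mu}\lesssim\frac1Q+\sqrt\varepsilon+\varepsilon^{-2}\big(2^{-\nu j}+4^jQ^{-1/3}\big).$$
Choose $j$ with $4^j\asymp Q^{1/6}$, and take $\varepsilon=Q^{-\nu/48}$. This proves (11). ∎

We shall also need a supply of clusters that have the expected volume near a given vertex and are not much larger overall.

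**Lemma 11.** *For every $c_1>0$ there is a $c_2>0$ with the following property. Let $\ell\ge1$ and $s=\ell^{d-a}$. Let $x$ be a vertex of a subgraph $H$, and suppose that $X'\subset B(x,5\ell)$ satisfies $\mathbb E_H|C_x\cap X'|\ge c_1\ell^{d-2a}$. Then, for every field $h\le2/s$,*
$$\mathbb E_H\Big[e^{-h(C_x)}\big(1-e^{-|C_x\cap X'|/s}\big)\Big]\ge c_2s^{-u}.$$

*Proof.* Let $Y=|C_x\cap X'|$, so that $\mathbb E_HY\ge c_1s^{1-u}$. By (1) and (2), $\mathbb E_HY^3\lesssim s^2\,\mathbb E_HY$. Hence, for a large constant $\lambda$,
$$\mathbb E_H[Y;\,Y>\lambda s]\le\tfrac12\mathbb E_HY.$$
By Theorem 10, for a large constant $\lambda'$ depending on $\lambda$ and $c_1$,
$$\mathbb E_H\big[Y;\,Y\le\lambda s,\ |C_x|>\lambda's\big]\le\lambda s\,\mathbb P(|C_0|>\lambda's)\le\tfrac14\mathbb E_HY .$$
So $\mathbb E_H[Y;\,|C_x|\le\lambda's]\ge c_1s^{1-u}/4$. On the event $|C_x|\le\lambda's$, the quantity whose mean we want is at least a constant times $Y/s$. ∎

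## 5. Gluing

The next lemma takes the place of the fact that planar crossings meet. Roughly speaking, if a cluster has volume $s$ in one set, then it has volume $S$ in a nearby set with probability at least about $(s/S)^u$.

Two features will matter. The exponent may be taken as close to $u$ as we like. Also, the lemma holds with a weight $W$ that penalizes the cluster for being large elsewhere, and this will let us add up chances at different places.

Let $H$ be a subgraph, $A$ a finite non-empty set of its vertices, and $C$ the union of their clusters in $H$. Let $X$ and $X'$ be sets of vertices of $H$. Let $h$ be a field, put $W=e^{-h(C)}$, and let $1\le s\le S$. Define
$$\mu(m)=\mathbb E_H\big[W(1-e^{-|C\cap X|/m})\big],\qquad F(m)=\mathbb E_H\big[W\,|C\cap X|\,e^{-|C\cap X|/m}\big],$$
$$\beta=\mathbb E_H\big[W(1-e^{-|C\cap X'|/S})\big].$$

**Lemma 12.** *For every $\gamma\in(0,1)$ there is a $c(\gamma)>0$ such that the following holds. Suppose that*

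1. *$\mathbb P_H(x\in C)\le s^{-u}/\gamma$ for every $x\in X$;*
2. *$\mathbb E_H\big[e^{-h(C_x)}(1-e^{-|C_x\cap X'|/S})\big]\ge\gamma S^{-u}$ for every $x\in X$;*
3. *$m\ge s$ and $F(m)\ge\gamma\,m\,\mu(m)$.*

*Then $\beta\ge c(\gamma)\,(s/S)^{u+\gamma}\mu(m)$.*

*Proof.* In this proof constants may depend on $\gamma$. Mark the vertices *green* according to $h$. Let $G$ be the random subgraph of $H$ that remains when every green cluster is deleted. Given $G$, the edges of $G$ are independent, each open with probability $p$. The event $A\subset G$ says that $C$ is not green, and given $C$ it has probability $W$.

We apply Section 3 in $G$, with the set $X\cap G$ and the blue field $\mathbf 1_{X'}/S$. Write $\mu_G$ and $\beta_G$ for the quantities that were called $\mu$ and $\beta$ there. We take $\mu_G$, $\beta_G$ and $\mathbb E_Gf_x$ to be zero unless $A\subset G$. Averaging over $G$,
$$\mathbb E\mu_G=\mu(m),\qquad\mathbb E\beta_G=\beta,\qquad\mathbb E\sum_{x\in X}\mathbb E_Gf_x=F(m).$$
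Let $\theta_G(x)=\mathbb P_G(C_x\text{ is blue})$, which is zero if $x\notin G$. We shall bound
$$\Sigma=\mathbb E\sum_{x\in X}\theta_G(x)\,\mathbb E_Gf_x$$
from both sides.

*The lower bound.* The term for $x$ equals $\mathbb E[\mathbf 1\{A\subset G\}f_x\,\theta_G(x)]$. Condition on $C$ and on the event that it is not green. The deleted set is then the union of the green clusters of percolation on $H-C$. This is stochastically smaller than the deleted set without conditioning. Now $\theta_G(x)$ is increasing in $G$, and its unconditional mean is the left-hand side of condition 2. So, using condition 3,
$$\Sigma\ge\gamma S^{-u}F(m)\ge\gamma^2S^{-u}m\,\mu(m). \tag{12}$$

*The upper bound.* Fix $G\supset A$. By Theorem 10 we may take $\theta\lesssim S^{-u}$ and $\psi\lesssim m^{-u}\le s^{-u}$. We have
$$\theta_G(x)=\mathbb E_Gg_x+\mathbb P_G(x\in C,\ C_x\text{ is blue}).$$
The first summand is handled by Lemma 9. By Lemma 5 and condition 1, the second is at most a constant times
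$$\sqrt{s^{-u}S^{-u}\beta_G}+s^{-u}\beta_G .$$
Since $\sum_x\mathbb E_Gf_x\le m\mu_G$ and $\mu_G\le1$, its total contribution is at most a constant times
$$m\Big(\sqrt{s^{-u}S^{-u}\beta_G\mu_G}+s^{-u}\beta_G\Big).$$

Choose $k$ so that $\iota=1/(2k)$ satisfies $u/(1-\iota)\le u+\gamma$. Recall that $\mathbb P_G(T<T_0)\le2\beta_G$. Every term in our upper bound is then a multiple of $\beta_G^{\,\alpha}\mu_G^{1-\alpha}$ for some $\alpha\in[0,1]$. By Hölder's inequality, the mean of such a product is at most $\beta^{\alpha}\mu(m)^{1-\alpha}$.

We may assume that $\mu(m)>0$ and that $z=\beta/\mu(m)$ is at most $1$. Put $\zeta=(s/S)^u\le1$. Combining the upper bound with (12), and dividing by $S^{-u}m\,\mu(m)$, we find that
$$1\lesssim\sqrt\varepsilon+z+\varepsilon^{-2}\Big(\sqrt{z^{1-\iota}/\zeta}+z^{1-\iota}\Big)+\sqrt{z/\zeta}+z/\zeta .$$
Fix $\varepsilon$ small enough that the first term can be absorbed on the left. Each remaining term is at most a constant times $z^{1-\iota}/\zeta$ or its square root. Hence $z^{1-\iota}\gtrsim\zeta$, which gives the result. ∎

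## 6. Long paths belong to large clusters

In this section we work in the whole of $\mathbb Z^d$. As before, $A$ is a finite set, $C$ is the union of the clusters of its vertices, and $W=e^{-h(C)}$.

A *height function* for $A$ is a map $\phi:\mathbb Z^d\to\mathbb Z$ such that $\phi\le0$ on $A$ and $|\phi(x)-\phi(y)|\le\|x-y\|$ for all $x,y$. If $\phi$ is a height function, then so is $\phi-n$ for every integer $n\ge0$. Let $E_n$ be the event that $C$ contains a vertex of height at least $n$.

Let $\ell\ge1$ and $s=\ell^{d-a}$. Call a positive integer $L$ *sufficient for $\ell$* if, for every finite $A$, every height function $\phi$ for $A$ and every field $h\le1/s$,
$$\mathbb E\Big[W\big(1-e^{-|C\cap\{0<\phi\le L\}|/s}\big)\Big]\ge\tfrac12\,\mathbb E[W;E_L]. \tag{13}$$
Informally, a cluster that travels a distance $L$ is likely to collect volume $s$ on the way.

Any integer larger than a sufficient one is sufficient. If $L$ is sufficient for $\ell$, then taking $A=\{0\}$, $\phi(x)=\|x\|$ and $h=0$ gives
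$$\pi(L)\le2M(s)\lesssim s^{-u}. \tag{14}$$
The constant here does not depend on $L$.

**Theorem 13.** *There is an integer $\Lambda\ge2$ such that $\Lambda^{n+1}$ is sufficient for $\Lambda^n$ for every $n\ge0$.*

*Proof.* Suppose that $L$ is sufficient for an integer $\ell$. Let $\Lambda\ge2$ be an integer, and put
$$\ell'=\Lambda\ell,\qquad s=\ell^{d-a},\qquad S=(\ell')^{d-a},\qquad L'=2(L+\ell').$$

**Claim 13.1.** *There are constants $c>0$ and $a'\in(0,1)$, not depending on $\ell$, $L$ or $\Lambda$, such that for every finite $A$, every height function $\phi$ and every field $h\le2/S$,*
$$\mathbb E\Big[W\big(1-e^{-|C\cap\{0<\phi\le L'\}|/S}\big)\Big]\ge c\,\Lambda^{-a'}\,\mathbb E[W;E_{L'}].$$

*Proof.* We use the notation of Section 5, with $H=\mathbb Z^d$ and
$$X=\{L+\ell'<\phi\le2L+\ell'\},\qquad X'=\{0<\phi\le L'\}.$$
The left-hand side of the claim is then $\beta$. As $h\le2/S\le1/s$, we may apply (13) to $\phi-L-\ell'$. This gives
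$$\mu(s)\ge\tfrac12\,\mathbb E[W;E_{L'}].$$

Every $x\in X$ is at distance more than $L$ from $A$. So (14) gives condition 1 of Lemma 12 if $\gamma$ is a small enough constant. Every $x\in X$ also has $B(x,\ell')\subset X'$. So (1) and Lemma 11, applied to $B(x,\ell')$, give condition 2 if $\gamma$ is small enough. Fix such a $\gamma$, small enough also that
$$a'=(d-a)(u+2\gamma)=a+2\gamma(d-a)<1 .$$

Let $m$ maximize $m^\gamma\mu(m)$ on $[s,S]$. Then $\mu(m)\ge(s/S)^\gamma\mu(s)$.

If $m=S$, then $\beta\ge\mu(m)$, since $X\subset X'$. If $m<S$, then the derivative of $m^\gamma\mu(m)$ at $m$ is not positive. As $\mu'(m)=-F(m)/m^2$, this is condition 3, and Lemma 12 applies. In both cases
$$\beta\gtrsim(s/S)^{u+2\gamma}\mu(s)=\Lambda^{-a'}\mu(s),$$
which proves the claim. ∎

**Claim 13.2.** *Let $k=\lceil\Lambda^{a'}/c\rceil$. Then $kL'$ is sufficient for $\ell'$.*

*Proof.* Let $h\le1/S$, and write $E=E_{kL'}$. For $0\le j\le k$, put
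$$W_j=W\exp\big(-|C\cap\{0<\phi\le jL'\}|/S\big).$$
Each $W_j$ is the weight of a field bounded by $2/S$. For $j<k$, apply Claim 13.1 to this field and the height function $\phi-jL'$. We get
$$\mathbb E[W_j-W_{j+1}]\ge c\,\Lambda^{-a'}\,\mathbb E[W_j;E]\ge\frac1k\,\mathbb E[W_k;E].$$
Summing over $j$ gives $\mathbb E[W-W_k]\ge\mathbb E[W_k;E]$. Trivially, $\mathbb E[W-W_k]\ge\mathbb E[W-W_k;E]$. Adding these two inequalities, we obtain (13). ∎

Since $a'<1$, we can fix $\Lambda$ so large that $4k\le\Lambda$. This is the step that needs $a<1$, rather than just $a<d/3$.

The integer $1$ is sufficient for $\ell=1$. Indeed, on $E_1$ the set $C$ contains a vertex of height exactly $1$, and $1-e^{-1}>1/2$. So $\Lambda$ is sufficient for $1$.

If $L=\Lambda^{n+1}$ is sufficient for $\ell=\Lambda^n$, then $L'=4\Lambda^{n+1}$, and so $kL'\le\Lambda^{n+2}$. The theorem follows by induction. ∎

## 7. Proofs of the main results

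*Proof of Theorem 2.* By Theorem 13 and (14), $\pi(\Lambda^{j+1})\lesssim\Lambda^{-aj}$ for all $j\ge0$. Hence $\pi(n)\lesssim n^{-a}$. Conversely, if $\|x\|=2n+1$ then $\tau(0,x)\le\pi(n)^2$ by independence, so $\pi(n)\gtrsim n^{-a}$.

Independence also gives $\pi(n)\le\pi(r)\,\mathbb P(B_r\leftrightarrow\partial B_n)$. This is the lower bound for the annulus.

For the upper bound, choose $j$ with $\Lambda^j\le r<\Lambda^{j+1}$, and put $L=\Lambda^{j+1}$ and $s=\Lambda^{j(d-a)}$. We may assume that $n\ge4L$. Apply (13) with $A=\partial B_n$, $\phi(x)=r+L-\|x\|$ and $h=0$. The event $E_L$ is $\{B_r\leftrightarrow\partial B_n\}$, and $\{0<\phi\le L\}\subset B_{2L}\subset B_{n/2}$. Therefore
$$\mathbb P(B_r\leftrightarrow\partial B_n)\le\frac2s\,\mathbb E|C\cap B_{2L}|\lesssim\frac{L^d\,\pi(n/2)}s\lesssim(r/n)^a. \qquad∎$$

*Proof of Theorem 1.* Write $n=n_1$. We may assume that $n$ is large in terms of $\rho$, since only finitely many boxes are thereby left out.

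*The upper bound.* By Theorem 2, there is a constant $\delta>0$ such that $\mathbb P(B_r\leftrightarrow\partial B_n)\le1/2$ for $r=\lfloor\delta n\rfloor$. Cover the face $x_1=0$ of $R$ by $q$ balls of radius $r$ centred on that face, where $q$ is bounded in terms of $\rho$. If $H(R)$ holds, then one of these balls is joined to a vertex at distance $n$ from its centre. By Harris' Lemma, $\mathbb P(H(R))\le1-2^{-q}$.

*The lower bound.* Let $\ell=\lfloor\delta n\rfloor$ and $s=\ell^{d-a}$, where $\delta=\delta(\rho)>0$ is a new small constant. Let $H$ be the infinite tube
$$H=\{x:0\le x_i\le n_i\text{ for }2\le i\le d\}.$$
For $j\ge0$, let $X_j$ be the ball of radius $\ell$ centred at
$$\big((3j-1)\ell,\ \lfloor n_2/2\rfloor,\ \dots,\ \lfloor n_d/2\rfloor\big).$$
Let $J$ be the least index with $X_J\subset\{x_1\ge n\}$, so that $J\lesssim1/\delta$. As $X_0\subset\{x_1\le0\}$, an open path in $H$ from $X_0$ to $X_J$ contains a crossing of $R$.

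Let $x\in X_j$ and $y\in X_{j+1}$, so that $\ell\le\|x-y\|\le5\ell$. A path from $x$ to $y$ that leaves $H$ has edge-disjoint initial and final segments, each reaching distance $n/(3\rho)$. By the BK inequality and Theorem 2,
$$\tau(x,y)-\tau_H(x,y)\le\pi\big(n/(3\rho)\big)^2\lesssim(\rho\delta)^{2a}\ell^{-2a}.$$
Fix $\delta$ so small that this forces $\tau_H(x,y)\ge\tau(x,y)/2$. From here on, constants may depend on $\rho$. Lemma 11 gives
$$\mathbb E_H\big[1-e^{-|C_x\cap X_{j+1}|/s}\big]\gtrsim s^{-u}\qquad\text{for all }x\in X_j. \tag{15}$$

Fix $v\in X_0$. Put $Y_j=|C_v\cap X_j|$, where the cluster is taken in $H$, and $\mu_j=\mathbb E_H[1-e^{-Y_j/s}]$. We show by induction that
$$\mu_j\gtrsim s^{-u}\qquad\text{for }1\le j\le J.$$
For $j=1$ this is (15). For the step from $j$ to $j+1$, we apply Lemma 12 with $A=\{v\}$, $X=X_j$, $X'=X_{j+1}$, $h=0$ and $m=S=s$.

Condition 1 follows from (H), and condition 2 is (15). For condition 3, note that $\mathbb E_HY_j\lesssim s^{1-u}$. By Markov's inequality and the induction hypothesis, $\mathbb P_H(Y_j>\lambda s)\le\mu_j/2$ for a large constant $\lambda$. Since
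$$\mu_j\le\mathbb P_H(Y_j>\lambda s)+e^{\lambda}F(s)/s,$$
we have $F(s)\gtrsim s\mu_j$. The lemma now gives $\mu_{j+1}\gtrsim\mu_j$. As the number of steps is bounded, this completes the induction.

It follows that $\mathbb E_HY_J\ge s\mu_J\gtrsim\ell^{d-2a}$ for every $v\in X_0$. Let $N$ be the number of pairs in $X_0\times X_J$ that are joined in $H$. Then $\mathbb EN\gtrsim\ell^{2d-2a}$. By Lemma 3, (1) and (H),
$$\mathbb EN^2\le3\Big(\sum_{x,y\in X_0\cup X_J}\tau(x,y)\Big)^2\lesssim\ell^{4d-4a}.$$
So
$$\mathbb P(H(R))\ge\mathbb P(N>0)\ge\frac{(\mathbb EN)^2}{\mathbb EN^2}\gtrsim1. \qquad∎$$

We close by noting what remains open. The main problem is to remove (H). The condition $a<1$ enters because a path of length $L$ is only guaranteed to cross $L$ layers, so the method says nothing about $d=5$, where Theorem 1 is also expected to hold. Our arguments also use the BK inequality and the independence of untested edges, so they do not apply as they stand to Voronoi percolation in $\mathbb R^3$.
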